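\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bm}{\partial M}
\newcommand{\dm}{D(M,\partial M)}
\newcommand{\cut}{\mathrm{Cut}\,}
\newcommand{\eps}{\varepsilon}

\title[Compactness of manifolds with convex boundary]{Compactness of manifolds with convex boundary under a negative lower Bakry-\'Emery\\ Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
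\subjclass[2020]{Primary 53C20; Secondary 53C21}
\keywords{Manifold with boundary; Bakry-\'Emery Ricci curvature; Bonnet-Myers theorem; horoconvexity}

\begin{document}

\begin{abstract}
We prove a theorem of Bonnet-Myers type in which the Ricci curvature may be negative.
For $n\geq 4$, a complete $n$-manifold with $\ric\geq -(n-1)$ whose boundary has principal curvatures at least $\lambda>1$ is compact and has finite fundamental group.
The threshold $1$ is sharp.
At the threshold, the manifold is compact if and only if its inscribed radius $D$ is finite.
Compactness persists for $\lambda\geq 1-c\,e^{-(n-1)D}$, and this rate is optimal.
We obtain diameter estimates in all these cases, and we work throughout with the Bakry-\'Emery Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}
The Bonnet-Myers theorem deduces compactness from a positive lower Ricci curvature bound.
On a manifold with boundary, the positivity can come from the boundary instead.
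Under lower bounds for the Ricci curvature and the mean curvature, Kasue \cite{Ka} has bounded the inscribed radius by that of a model ball, and Sakurai \cite{Sa} has extended this to the Bakry-\'Emery Ricci curvature.
These results give no control along the boundary, as a solid cylinder shows.
M. Li \cite{Li} has conjectured that compactness does hold if the Ricci curvature is non-negative and the boundary is uniformly convex.
Yan and Zhu \cite{YZ} have recently proved this conjecture.

The inscribed radius estimate does not need non-negative curvature: it holds whenever a model ball exists.
In this paper, we show that the same is true of compactness in dimensions at least four.
We also determine what happens in the limiting case, where the model ball becomes a horoball.

\subsection{Setting}
Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension $n\geq 2$ with non-empty smooth boundary, and $f$ is a smooth function on $M$.
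Neither $M$ nor $\bm$ is assumed to be compact.
We write $\mu_{f}:=e^{-f}\vol_{g}$.
For $N\in (n,\infty)$, the Bakry-\'Emery Ricci curvatures (\cite{BE}, \cite{Q}) are
\begin{equation*}
\ric^{\infty}_{f}:=\ric_{g}+\Hess f,\qquad \ric^{N}_{f}:=\ric^{\infty}_{f}-\frac{df\otimes df}{N-n}.
\end{equation*}
We allow $N=n$ only for constant $f$, and then $\ric^{n}_{f}:=\ric_{g}$.

At $x\in \bm$, let $u_{x}$ be the unit inner normal and $A_{x}$ its shape operator, so that $A_{x}$ is the identity for the Euclidean unit ball.
The $f$-mean curvature is $H_{f,x}:=\tr A_{x}+g(\nabla f,u_{x})$.
For $N\in[n,\infty)$ and $\kappa,\lambda\in \mathbb{R}$, we say that $(M,f)$ is \textit{$(N,\kappa,\lambda)$-convex} if
\begin{equation*}
\ric^{N}_{f}\geq (N-1)\kappa\, g,\qquad A_{x}\geq \lambda,\qquad H_{f,x}\geq (N-1)\lambda
\end{equation*}
for all $x\in \bm$.
In the unweighted case $N=n$, the third inequality follows from the second.
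We put $\rho:=d_{M}(\cdot,\bm)$, and denote by $\dm:=\sup_{M}\rho$ the \textit{inscribed radius}.

\subsection{Compactness under the ball-condition}
Let $\kappa\leq 0$.
The space form of curvature $\kappa$ contains a geodesic ball with principal curvatures $\lambda$ exactly when $\lambda>\sqrt{\vert\kappa\vert}$.
This is called the \textit{ball-condition} in \cite{Sa}.

Our first result is the following:
\begin{thm}\label{thm:ball}
Let $N\in[4,\infty)$, $\kappa\leq 0$ and $\lambda>\sqrt{\vert \kappa\vert}$.
If $(M,f)$ is $(N,\kappa,\lambda)$-convex, then $M$ is compact, $\pi_{1}(M)$ is finite, and
\begin{equation*}
\diam M\leq \frac{C_{N}}{\sqrt{\kappa+\lambda^{2}}},
\end{equation*}
where $C_{N}$ depends only on $N$.
\end{thm}
A horoball shows that the statement fails for $\lambda=\sqrt{\vert\kappa\vert}$.
\begin{rem}
For $\kappa=0$, $f=0$ and $N=n$, compactness has been proved for all $n\geq 2$ by Yan and Zhu \cite{YZ}.
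Fujitani \cite{Fu} has given a second proof, with the bound $\diam M\leq \lambda^{-1}\sqrt{2(n+1)(n+2)/(n-1)}$.
The case of non-negative sectional curvature is due to Ge and Li \cite{GL}.
The proof in \cite{YZ} uses the scale-invariant gradient estimate, and that in \cite{Fu} uses polynomial volume growth.
Neither is available for $\kappa<0$, and we know of no earlier result in that case.
\end{rem}

\subsection{Horoconvex boundaries}
We now normalize $\kappa=-1$.
Theorem \ref{thm:ball} is a consequence of the following theorem, which remains valid at the threshold $\lambda=1$ and slightly below it.
\begin{thm}\label{thm:main}
For every $N\in [4,\infty)$ there are $c_{N},C_{N}>0$ with the following property.
Let $(M,f)$ be $(N,-1,\lambda)$-convex.
Assume that $D:=\dm$ is finite, and that
\begin{equation}\label{eq:gap}
\lambda\geq 1-c_{N}\,e^{-(N-1)D}.
\end{equation}
Put
\begin{equation}\label{eq:K}
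K:=\max\{\lambda-1,0\}+e^{-(N-1)D}.
\end{equation}
Then $M$ is compact, $\pi_{1}(M)$ is finite, and
\begin{equation}\label{eq:diam}
\diam (M,g)\leq \frac{C_{N}}{\sqrt{K}},\qquad \diam (M,e^{2\rho}g)\leq \frac{C_{N}(1+D)}{\sqrt{K}}.
\end{equation}
\end{thm}
At the threshold we obtain a dichotomy:
\begin{cor}\label{cor:horo}
Let $N\in[4,\infty)$, and let $(M,f)$ be $(N,-1,1)$-convex.
Then $M$ is compact if and only if $\dm$ is finite, and in that case $\pi_{1}(M)$ is finite.
If $M$ is non-compact, then for all $p\in M$ and $R>0$ we have
\begin{equation*}
\max_{B_{R}(p)}\rho\geq \frac{2}{N-1}\log \frac{R}{C_{N}}.
\end{equation*}
\end{cor}
There is no counterpart for $\kappa=\lambda=0$, since a Euclidean slab has finite inscribed radius.
\begin{rem}
When $\bm$ is compact, the equivalence in Corollary \ref{cor:horo} is elementary, and in the non-compact case $M$ is a warped product by Corollary 6.1 in \cite{Sa}.
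The point here is that $\bm$ may be non-compact.
This is also needed for the finiteness of $\pi_{1}(M)$, which is proved on the universal cover.
For topological consequences of a mean curvature bound alone, see Witten and Yau \cite{WY}.
\end{rem}

\subsection{Optimality}
Einstein metrics show how far Theorem \ref{thm:main} can be improved.
\begin{prop}\label{prop:examples}
Let $n\geq 4$.
\begin{enumerate}
\item For every $D>0$, there is a complete non-compact $n$-manifold with $\ric=-(n-1)g$ and inscribed radius $D$ whose boundary has principal curvatures greater than $1-2e^{-(n-1)D}$ and mean curvature greater than $n-1$.
\item There is a family of compact $n$-manifolds with $\ric=-(n-1)g$ and $A_{x}=\lambda>1$ along which $K\to 0$, the quantities $K$, $\lambda-1$ and $e^{-(n-1)D}$ are comparable, and
\begin{equation*}
\diam(M,g)\geq c\,K^{-\frac{1}{2}+\frac{1}{n-1}},\qquad \diam(M,e^{2\rho}g)\geq c\,K^{-\frac{1}{2}}
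\end{equation*}
for some $c=c(n)>0$.
\end{enumerate}
\end{prop}
Thus the rate in (\ref{eq:gap}) is optimal, and convexity cannot be replaced by a mean curvature bound.
The second estimate in (\ref{eq:diam}) is optimal up to the factor $1+D$.
The hyperbolic ball is far from extremal, since its diameter grows only like $\log (1/(\lambda-1))$ as $\lambda\to 1$.
\begin{rem}
Two questions are left open.
Our proof does not cover $N<4$, and in particular it does not cover unweighted $3$-manifolds.
Also, we do not close the gap between the exponents $1/2$ and $1/2-1/(n-1)$ for $\diam(M,g)$.
\end{rem}

\subsection{Method}
We apply the Reilly formula to $Y=e^{-\rho}\nabla \phi$ with the weight $\Vert Y\Vert^{-1}$, for a suitable function $\phi$.
The boundary term is moved inside by integrating along the geodesics normal to $\bm$.
This leaves a negative term of order one wherever $Y$ has a component along $\nabla\rho$, whereas the available positivity $K$ is arbitrarily small.
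The main new step is to absorb this term.
The normal component of $Y$ vanishes on $\bm$, and its derivative along $\nabla\rho$ does not involve $\Hess\rho$, so an inequality of Hardy type applies to it.
We then choose $\phi$ to have sources and sinks proportional to $\Vert\nabla\phi\Vert$, which makes any assumption on volume growth unnecessary.

Some of the ingredients have precedents.
The Reilly formula is combined with integration along normal geodesics in \cite{Fu} (see also the trace inequalities in \cite{YZ}).
Conformal weights in second variation arguments appear in \cite{SY}.
The Bochner formula for the first power of $\Vert \nabla\phi\Vert$ is used as in \cite{St}, and our sources play the role of the prescribed mean curvature of the $\mu$-bubbles in \cite{Gr}.

\subsection{Organization}
Section \ref{sec:pre} contains two integral formulas.
Section \ref{sec:bochner} is devoted to the basic inequality, Proposition \ref{prop:key}.
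In Section \ref{sec:neumann}, we construct the function $\phi$.
Theorems \ref{thm:ball} and \ref{thm:main} and Corollary \ref{cor:horo} are proved in Section \ref{sec:diam}, and Proposition \ref{prop:examples} in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:pre}
From now on, $m:=N-1$, and $\Div_{f}X:=e^{f}\Div(e^{-f}X)$.
We put $\mu_{f,\bm}:=e^{-f}\vol_{\bm}$.
Open subsets of $M$ are allowed to meet $\bm$.

\subsection{Geodesics normal to the boundary}
We recall some facts from Section 2 of \cite{Sa}.
Let $\gamma_{x}$ be the geodesic with initial velocity $u_{x}$, and let $\tau(x)$ be the supremum of all $t$ with $\rho(\gamma_{x}(t))=t$.
The cut locus $\cut\bm$ is a closed null set, and $(t,x)\mapsto\gamma_{x}(t)$ is a diffeomorphism from $\{0\leq t<\tau(x)\}$ onto $M\setminus\cut\bm$.
In these coordinates $\mu_{f}=\theta_{f}(t,x)\,dt\,d\vol_{\bm}$, with $\theta_{f}(0,x)=e^{-f(x)}$.
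We write $\partial_{\rho}$ for the derivative along $\nabla\rho$.

Let $s_{\kappa,\lambda}$ solve $s''+\kappa s=0$ with $s(0)=1$ and $s'(0)=-\lambda$.
We use the following comparison (Lemmas 3.1 and 4.1 in \cite{Sa}).
\begin{lem}[\cite{Sa}]\label{lem:Sakurai}
Suppose $\ric^{N}_{f}\geq m\kappa g$ and $H_{f,x}\geq m\lambda$ for all $x\in\bm$.
Then $s_{\kappa,\lambda}(t)>0$ and
\begin{equation*}
\frac{\theta_{f}'(t,x)}{\theta_{f}(t,x)}\leq m\,\frac{s'_{\kappa,\lambda}(t)}{s_{\kappa,\lambda}(t)}
\end{equation*}
for all $t\in (0,\tau(x))$.
In particular, $\dm<\infty$ under the ball-condition.
\end{lem}
We need it in an integrated form.
\begin{lem}\label{lem:needle}
Let $(M,f)$ be $(N,-1,\lambda)$-convex.
Let $w\geq 0$ be bounded and compactly supported.
Assume that $w$ is continuous and of class $W^{1,1}_{\mathrm{loc}}$ on $M\setminus\cut\bm$, and that $\partial_{\rho}w\in L^{1}(\mu_{f})$.
Then
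\begin{equation*}
\int_{M}\left\{m\left(1+(\lambda-1)e^{2\rho}\right)w-\partial_{\rho}w\right\}d\mu_{f}\leq \int_{\bm}w\,d\mu_{f,\bm}.
\end{equation*}
\end{lem}
\begin{proof}
For $s:=s_{-1,\lambda}$ we have $s(t)=e^{-t}+(1-\lambda)\sinh t$.
Hence, for either sign of $\lambda-1$,
\begin{equation*}
-\frac{s'(t)}{s(t)}=1+\frac{(\lambda-1)e^{t}}{s(t)}\geq 1+(\lambda-1)e^{2t}
\end{equation*}
as long as $s(t)>0$.
For almost every $x$, the function $w\circ\gamma_{x}$ is locally absolutely continuous on $[0,\tau(x))$.
For $l<\tau(x)$, Lemma \ref{lem:Sakurai} and $w\geq 0$ give
\begin{align*}
\int_{0}^{l}\left\{m\left(1+(\lambda-1)e^{2t}\right)w-w'\right\}\theta_{f}\,dt
&\leq -\int_{0}^{l}(w\theta_{f})'\,dt\\
&\leq w(x)e^{-f(x)}.
\end{align*}
Let $l\to\tau(x)$ and integrate over $\bm$.
\end{proof}

\subsection{The Reilly formula for vector fields}
For a vector field $Y$, we regard $\nabla Y$ as the endomorphism $X\mapsto \nabla_{X}Y$.
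The following is a weighted form of the formulas of Yano \cite{Ya} and Reilly \cite{R}.
\begin{lem}\label{lem:Reilly}
Let $U\subset M$ be open.
Let a vector field $Y$ and a function $\Phi$ belong to $W^{1,j}_{\mathrm{loc}}(U)$ for every $j<\infty$.
Assume that $Y$ is tangent to $\bm$, and that $\Phi$ has compact support in $U$.
Then
\begin{multline*}
\int_{M}\Phi\left\{\tr (\nabla Y)^{2}-(\Div_{f}Y)^{2}+\ric^{\infty}_{f}(Y,Y)\right\}d\mu_{f}\\
+\int_{M}g\left(\nabla\Phi,\nabla_{Y}Y-(\Div_{f}Y)Y\right)d\mu_{f}
=-\int_{\bm}\Phi\, g(A_{x}Y,Y)\,d\mu_{f,\bm}.
\end{multline*}
\end{lem}
\begin{proof}
For smooth $Y$, the Ricci identity gives
\begin{equation*}
\Div_{f}(\nabla_{Y}Y)=\tr(\nabla Y)^{2}+Y(\Div_{f}Y)+\ric^{\infty}_{f}(Y,Y).
\end{equation*}
Therefore the expression in braces is $\Div_{f}(\nabla_{Y}Y-(\Div_{f}Y)Y)$.
On $\bm$ we have $g(\nabla_{Y}Y,u_{x})=g(A_{x}Y,Y)$, and the divergence theorem proves the formula.

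In general, the normal component of $Y$ has zero trace on $\bm$.
So, near $\supp\Phi$, the field $Y$ is a $W^{1,j}$-limit of smooth fields tangent to $\bm$.
All terms pass to the limit when $j>\max\{n,3\}$.
\end{proof}

\section{Bochner inequalities}\label{sec:bochner}
In this section $N\geq 4$, so that $m\geq 3$.
We fix
\begin{equation*}
k:=9/8.
\end{equation*}

\subsection{An algebraic inequality}
Let $e_{1},e_{2}$ be orthonormal vectors in a Euclidean space, and let $b^{\perp}$ be a vector orthogonal to both.
Let $b,c,r,h,y,z\in\mathbb{R}$ with $y^{2}+z^{2}=1$, and let $\eps\in[0,1/2]$.
We put
\begin{equation}\label{eq:variables}
T:=c+r,\quad q:=(k-1)z-h,\quad a:=q-T,\quad W:=1+kz^{2}-\eps.
\end{equation}
Note that $W\in[1/2,3]$.
For $\vartheta\in[0,1]$ we define
\begin{align*}
E_{\vartheta}:={}&a^{2}-q^{2}+\vartheta aT+(2-\vartheta)\left\{b^{2}+yb+\Vert b^{\perp}\Vert^{2}-W(za+yb)\right\}\\
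&+c^{2}+\frac{r^{2}}{m-1}+mkz^{2}-2kyz(zb+yc+yz),\\
\zeta:={}&-(T+Wz)\,e_{1}+(b+(1-W)y)\,e_{2}+b^{\perp}.
\end{align*}
Then $E_{\vartheta}=\vartheta E_{1}+(1-\vartheta)E_{0}$.

\begin{lem}\label{lem:algebra}
There is $C_{1}\geq 1$, depending only on $N$, such that for every $\eta\in\mathbb{R}$ and every vector $\xi$,
\begin{align}
\eta^{2}E_{1}+2\eta\langle\xi,\zeta\rangle&\geq -C_{1}\left\{(h^{2}+\eps^{2})\eta^{2}+\Vert\xi\Vert^{2}\right\},\label{eq:E1}\\
\eta^{2}E_{0}+2\eta\langle\xi,\zeta\rangle&\geq -C_{1}\left\{(h^{2}+1)\eta^{2}+\Vert\xi\Vert^{2}\right\}.\label{eq:E0}
\end{align}
\end{lem}
\begin{proof}
Since $q=a+T$, we have $a^{2}-q^{2}+aT=-qT$.
Substituting (\ref{eq:variables}), we find
\begin{equation}\label{eq:split}
E_{1}=Q+hT+(1+kz^{2})zh+\eps(za+yb),
\end{equation}
where
\begin{align*}
Q:={}&b^{2}+\Vert b^{\perp}\Vert^{2}+c^{2}+\frac{r^{2}}{m-1}-3kyz^{2}b+(2-3ky^{2})zc+(2-ky^{2})zr\\
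&+z^{2}\left\{mk-(k-1)(1+kz^{2})-2ky^{2}\right\}.
\end{align*}
Completing the squares and using $z^{2}=1-y^{2}$, we obtain
\begin{align*}
Q={}&\left(b-\tfrac{3}{2}kyz^{2}\right)^{2}+\Vert b^{\perp}\Vert^{2}+\left(c+\tfrac{1}{2}(2-3ky^{2})z\right)^{2}\\
&+\frac{1}{m-1}\left(r+\tfrac{m-1}{2}(2-ky^{2})z\right)^{2}+z^{2}F(y^{2}),
\end{align*}
where
\begin{equation*}
F(\sigma):=(k-1)(m-1-k)+\left((m-1)k-\frac{5k^{2}}{4}\right)\sigma-\frac{(m-1)k^{2}}{4}\sigma^{2}.
\end{equation*}
The function $F$ is concave.
Since $k=9/8$ and $m\geq 3$,
\begin{equation*}
F(0)=\frac{8m-17}{64}\geq\frac{7}{64},\qquad F(1)-F(0)=\frac{207(m-1)-405}{256}>0.
\end{equation*}
Hence $F\geq 7/64$ on $[0,1]$.
In each square above, the shift is bounded by a constant multiple of $\vert z\vert$.
It follows that, for some $c_{0}=c_{0}(N)>0$,
\begin{equation*}
Q\geq c_{0}\,\Xi^{2},\qquad \Xi:=\left(b^{2}+\Vert b^{\perp}\Vert^{2}+c^{2}+r^{2}+z^{2}\right)^{1/2}.
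\end{equation*}
For an absolute constant $C$, the last three terms of (\ref{eq:split}) are bounded in absolute value by $C(\vert h\vert+\eps)\Xi+\eps\vert h\vert$.
Since $1-W=\eps-kz^{2}$, we also have $\Vert\zeta\Vert\leq C(\Xi+\eps)$.
The Young inequality now gives (\ref{eq:E1}).

Next, $E_{0}+q^{2}$ is the sum of
\begin{equation*}
a^{2}+2b^{2}+2\Vert b^{\perp}\Vert^{2}+c^{2}+\frac{r^{2}}{m-1}
\end{equation*}
and an affine function of $a,b,c$ whose coefficients are bounded in terms of $N$.
Together with $q^{2}\leq 2(1+h^{2})$ and $\Vert\zeta\Vert\leq C(\Xi+1)$, this gives (\ref{eq:E0}).
\end{proof}

\subsection{The contribution of the inscribed radius}
We put
\begin{equation*}
\alpha:=\frac{1}{8C_{1}},\qquad c_{N}:=\frac{\alpha}{10m}.
\end{equation*}
This is the constant $c_{N}$ of Theorem \ref{thm:main}.
The next lemma is where the finiteness of $D$ produces positivity.
\begin{lem}\label{lem:eps}
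Let $D\in(0,\infty)$ and $\lambda$ satisfy $(\ref{eq:gap})$, and let $K$ be as in $(\ref{eq:K})$.
Then there is a smooth function $\eps:[0,D]\to[0,1/2]$ such that $1-\eps(0)\leq\lambda$ and
\begin{equation*}
\eps'(t)-m\eps(t)-C_{1}\eps(t)^{2}+m(\lambda-1)e^{2t}W\geq \frac{\alpha}{2}Ke^{2t}
\end{equation*}
for all $t\in[0,D]$ and $W\in[1/2,3]$.
\end{lem}
\begin{proof}
Put $\lambda_{-}:=\max\{1-\lambda,0\}$, and let $\eps:=\eps_{0}+\lambda_{-}$, where
\begin{equation*}
\eps_{0}(t):=\alpha e^{m(t-D)}\left(1-e^{-t}+e^{t-D}-e^{-D}\right).
\end{equation*}
Then $\eps_{0}(0)=0$ and $0\leq\eps_{0}\leq 2\alpha e^{m(t-D)}$.
Hence $0\leq\eps\leq 1/2$ and $1-\eps(0)\leq\lambda$.
Moreover,
\begin{equation*}
\eps_{0}'-m\eps_{0}=\alpha e^{m(t-D)}\left(e^{-t}+e^{t-D}\right),\qquad 2C_{1}\eps_{0}^{2}\leq\alpha e^{m(t-D)}e^{t-D}.
\end{equation*}
Since $2C_{1}\lambda_{-}\leq 1$ and $m\geq 3$, we get
\begin{equation*}
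\eps'-m\eps-C_{1}\eps^{2}\geq\alpha e^{-mD}e^{2t}-(m+1)\lambda_{-}.
\end{equation*}
If $\lambda\geq 1$, the lemma follows from $mW\geq 1$.
If $\lambda<1$, the negative terms add up to at most $5m\lambda_{-}e^{2t}$, and $5m\lambda_{-}\leq\alpha e^{-mD}/2$ by (\ref{eq:gap}).
\end{proof}

\subsection{The integral inequality}
We now prove the basic inequality of this paper.
\begin{prop}\label{prop:key}
Let $(M,f)$ be $(N,-1,\lambda)$-convex.
Let $D\in(0,\infty)$ and $\lambda$ satisfy $(\ref{eq:gap})$, let $K$ be as in $(\ref{eq:K})$, and let $U\subset M$ be an open set on which $\rho\leq D$.
Suppose that $\phi\in W^{2,j}_{\mathrm{loc}}(U)$ for every $j<\infty$, that $g(\nabla\phi,u_{x})=0$ on $U\cap\bm$, and that
\begin{equation}\label{eq:pde}
\Div_{f}\left(e^{-k\rho}\nabla\phi\right)=-h\,e^{-k\rho}\Vert\nabla\phi\Vert
\end{equation}
almost everywhere on $U$, for a bounded measurable function $h$.
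Put $P:=e^{-\rho}\Vert\nabla\phi\Vert$.
Then for every Lipschitz function $\eta$ with compact support in $U$,
\begin{equation}\label{eq:key}
K\int_{M}\eta^{2}e^{2\rho}P\,d\mu_{f}\leq C_{2}\int_{M}\left(h^{2}\eta^{2}+\Vert\nabla\eta\Vert^{2}\right)P\,d\mu_{f},
\end{equation}
where $C_{2}:=2C_{1}/\alpha$ depends only on $N$.
\end{prop}
\begin{proof}
Put $Y:=e^{-\rho}\nabla\phi$.
Since $\rho$ is Lipschitz, $Y$ belongs to $W^{1,j}_{\mathrm{loc}}(U)$ for all $j<\infty$.
It is tangent to $\bm$, and $\Vert Y\Vert=P$.
Let $\eps=\eps(\rho)$ be given by Lemma \ref{lem:eps}.
For $\delta>0$, put
\begin{equation*}
P_{\delta}:=\sqrt{P^{2}+\delta^{2}},\qquad \vartheta:=\frac{P^{2}}{P_{\delta}^{2}},\qquad \Phi:=\frac{\eta^{2}}{P_{\delta}},
\end{equation*}
and
\begin{equation*}
w:=\Phi\left\{(1-\eps)P^{2}+k\,g(Y,\nabla\rho)^{2}\right\}.
\end{equation*}
As $\nabla_{\nabla\rho}\nabla\rho=0$ off the cut locus, we have
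\begin{equation}\label{eq:nohessian}
\partial_{\rho}\,g(Y,\nabla\rho)=g(\nabla_{\nabla\rho}Y,\nabla\rho).
\end{equation}
In particular, $w$ satisfies the assumptions of Lemma \ref{lem:needle}.
On $\bm$ we have $g(Y,\nabla\rho)=0$, and hence $w\leq\lambda\Phi P^{2}\leq\Phi\,g(A_{x}Y,Y)$.
Adding Lemmas \ref{lem:needle} and \ref{lem:Reilly}, we obtain
\begin{equation}\label{eq:I}
\int_{M}I_{\delta}\,d\mu_{f}\leq 0,
\end{equation}
where
\begin{align*}
I_{\delta}:={}&\Phi\left\{\tr(\nabla Y)^{2}-(\Div_{f}Y)^{2}+\ric^{\infty}_{f}(Y,Y)\right\}\\
&+g\left(\nabla\Phi,\nabla_{Y}Y-(\Div_{f}Y)Y\right)+m\left(1+(\lambda-1)e^{2\rho}\right)w-\partial_{\rho}w.
\end{align*}

We estimate $I_{\delta}$ almost everywhere.
On $\{Y=0\}$ we have $\nabla Y=0$ almost everywhere, so $I_{\delta}=0$ there.
At a point outside $\cut\bm$ where $Y\neq 0$, choose an orthonormal basis $e_{1},\dots,e_{n}$ with
\begin{equation*}
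e_{1}=Y/P,\qquad \nabla\rho=z\,e_{1}+y\,e_{2}.
\end{equation*}
Let $B_{ij}:=\Hess\phi(e_{i},e_{j})/\Vert\nabla\phi\Vert$, and put
\begin{gather*}
a:=B_{11}-z,\qquad b:=B_{12}-y,\qquad b^{\perp}:=\sum_{i\geq 3}B_{1i}e_{i},\\
c:=B_{22},\qquad r:=\sum_{i\geq 3}B_{ii}-df(e_{1}),\qquad T:=c+r.
\end{gather*}
From $g(\nabla_{e_{i}}Y,e_{j})=P\,(B_{ij}-d\rho(e_{i})\delta_{1j})$ we read off
\begin{align*}
P^{-1}\Div_{f}Y&=a+T,\\
P^{-1}\nabla P&=a\,e_{1}+b\,e_{2}+b^{\perp},\\
P^{-2}\left(\nabla_{Y}Y-(\Div_{f}Y)Y\right)&=-T\,e_{1}+(b+y)\,e_{2}+b^{\perp},\\
P^{-2}\tr(\nabla Y)^{2}&=a^{2}+2(b^{2}+yb)+2\Vert b^{\perp}\Vert^{2}+\sum_{i,j\geq 2}B_{ij}^{2},\\
P^{-1}g(\nabla_{\nabla\rho}Y,\nabla\rho)&=z(za+yb)+y(zb+yc+yz).
\end{align*}
Equation (\ref{eq:pde}) says that $a+T=(k-1)z-h=q$.
Thus $a$ agrees with (\ref{eq:variables}), and we use the notation $W,E_{\vartheta},\zeta$ introduced there.

The bound for $\ric^{N}_{f}$ and the Cauchy-Schwarz inequality give
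\begin{equation*}
\sum_{i,j\geq 2}B_{ij}^{2}+\ric^{\infty}_{f}(e_{1},e_{1})\geq c^{2}+\frac{r^{2}}{m-1}-m,
\end{equation*}
because $(n-2)+(N-n)=m-1$.
Also
\begin{equation*}
\nabla\Phi=P_{\delta}^{-1}\left(2\eta\nabla\eta-\vartheta\eta^{2}P^{-1}\nabla P\right).
\end{equation*}
Hence the sum of the first two terms of $I_{\delta}$ is at least $P^{2}/P_{\delta}$ times
\begin{multline*}
\eta^{2}\left\{a^{2}-q^{2}+\vartheta aT+(2-\vartheta)\left(b^{2}+yb+\Vert b^{\perp}\Vert^{2}\right)+c^{2}+\frac{r^{2}}{m-1}-m\right\}\\
+2\eta\,g\left(\nabla\eta,-Te_{1}+(b+y)e_{2}+b^{\perp}\right).
\end{multline*}
Furthermore $w=\eta^{2}WP^{2}/P_{\delta}$, and by (\ref{eq:nohessian}) the derivative $\partial_{\rho}w$ is $P^{2}/P_{\delta}$ times
\begin{equation*}
\eta^{2}\left\{-\eps'+(2-\vartheta)W(za+yb)+2kyz(zb+yc+yz)\right\}+2\eta W\partial_{\rho}\eta.
\end{equation*}
Collecting the terms, we arrive at
\begin{equation*}
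I_{\delta}\geq\frac{P^{2}}{P_{\delta}}\left\{\eta^{2}\left(E_{\vartheta}+\eps'-m\eps+m(\lambda-1)e^{2\rho}W\right)+2\eta\,g(\nabla\eta,\zeta)\right\}.
\end{equation*}

Write $E_{\vartheta}=\vartheta E_{1}+(1-\vartheta)E_{0}$.
By Lemmas \ref{lem:algebra} and \ref{lem:eps}, on $\supp\eta$ we have
\begin{equation*}
I_{\delta}\geq\vartheta\frac{P^{2}}{P_{\delta}}\left\{\frac{\alpha}{2}K\eta^{2}e^{2\rho}-C_{1}\left(h^{2}\eta^{2}+\Vert\nabla\eta\Vert^{2}\right)\right\}-C'(1-\vartheta)\frac{P^{2}}{P_{\delta}},
\end{equation*}
with a constant $C'$ independent of $\delta$.
Now $(1-\vartheta)P^{2}/P_{\delta}\leq\delta$, and $\vartheta P^{2}/P_{\delta}$ converges boundedly to $P$ as $\delta\to 0$.
Therefore (\ref{eq:I}) implies (\ref{eq:key}).
\end{proof}

\section{A Neumann problem with sources and sinks}\label{sec:neumann}
Let $\Omega\subset M$ be a relatively compact open set with $\bar{\Omega}\neq M$.
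Put $\bar{\mu}:=e^{-k\rho}\mu_{f}$, and let $\mathcal{H}$ be the space of functions in $W^{1,2}(M)$ that vanish almost everywhere outside $\Omega$.
No condition is imposed on $\Omega\cap\bm$.

By the Rellich theorem, $\mathcal{H}$ embeds compactly in $L^{2}(\bar\mu)$.
Since $M$ is connected and $M\setminus\bar\Omega$ is a non-empty open set, $\Vert\nabla v\Vert_{L^{2}(\bar\mu)}$ is an equivalent norm on $\mathcal{H}$.
By the Sobolev inequality, this norm dominates $\Vert v\Vert_{L^{j}(\bar\mu)}$ for some $j>2$.

\subsection{Maximum principle}
The following argument is that of Theorem 8.1 in \cite{GT}.
\begin{lem}\label{lem:max}
Let $v\in\mathcal{H}$.
Suppose that for some constant $C$ and all non-negative $\psi\in\mathcal{H}$,
\begin{equation*}
\int_{M}g(\nabla v,\nabla\psi)\,d\bar\mu\leq C\int_{M}\Vert\nabla v\Vert\,\psi\,d\bar\mu.
\end{equation*}
Then $v\leq 0$.
\end{lem}
\begin{proof}
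Suppose that the essential supremum $S$ of $v$ is positive.
For $l\in[0,S)$, put $v_{l}:=\max\{v-l,0\}$ and $\Gamma_{l}:=\{v>l,\ \nabla v\neq 0\}$.
Taking $\psi=v_{l}$, we get
\begin{equation*}
\Vert\nabla v_{l}\Vert_{L^{2}}\leq C\Vert v_{l}\Vert_{L^{2}(\Gamma_{l})}\leq C'\,\bar\mu(\Gamma_{l})^{\frac{1}{2}-\frac{1}{j}}\Vert\nabla v_{l}\Vert_{L^{2}}.
\end{equation*}
So $\bar\mu(\Gamma_{l})$ has a positive lower bound independent of $l$.
But $\nabla v=0$ almost everywhere on $\{v=S\}$, so the sets $\Gamma_{l}$ decrease to a null set as $l\to S$.
This is a contradiction.
\end{proof}

\subsection{Existence}
\begin{prop}\label{prop:exist}
Let $h$ and $\sigma$ be bounded measurable functions on $\Omega$ with $\sigma\geq 0$.
Then there is a non-negative $\phi\in\mathcal{H}$ such that
\begin{equation}\label{eq:weak}
\int_{M}g(\nabla\phi,\nabla\psi)\,d\bar\mu=\int_{\Omega}\left(h\Vert\nabla\phi\Vert+\sigma\right)\psi\,d\bar\mu
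\end{equation}
for all $\psi\in\mathcal{H}$.
It satisfies
\begin{equation}\label{eq:balance}
\int_{\Omega}\left(h\Vert\nabla\phi\Vert+\sigma\right)d\bar\mu\geq 0.
\end{equation}
Moreover, $\phi\in W^{2,j}_{\mathrm{loc}}(\Omega)$ for every $j<\infty$, we have $g(\nabla\phi,u_{x})=0$ on $\Omega\cap\bm$, and $(\ref{eq:pde})$ holds on $\Omega\setminus\supp\sigma$.
\end{prop}
\begin{proof}
Let $G:L^{2}(\Omega,\bar\mu)\to\mathcal{H}$ be the adjoint of the embedding.
It is compact, and (\ref{eq:weak}) reads $\phi=G(h\Vert\nabla\phi\Vert+\sigma)$.
By the Leray-Schauder theorem (Theorem 11.3 in \cite{GT}), it suffices to bound the solutions of $\phi=s\,G(h\Vert\nabla\phi\Vert+\sigma)$ uniformly in $s\in[0,1]$.
If they were unbounded, then after normalization a sequence of them would converge in $\mathcal{H}$ to a non-zero solution of $v=s\,G(h\Vert\nabla v\Vert)$.
This contradicts Lemma \ref{lem:max} applied to $v$ and $-v$.
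Hence $\phi$ exists, and the same lemma applied to $-\phi$ gives $\phi\geq 0$.

For $\psi=\min\{\phi/l,1\}$ with $l>0$, the left side of (\ref{eq:weak}) is non-negative.
Let $l\to 0$.
Since $\nabla\phi=0$ almost everywhere on $\{\phi=0\}$ and $\sigma\geq 0$, we obtain (\ref{eq:balance}).

Finally, on $\Omega$ the function $\phi$ is a weak solution of
\begin{equation*}
\Div\nabla\phi=g(\nabla f+k\nabla\rho,\nabla\phi)-h\Vert\nabla\phi\Vert-\sigma
\end{equation*}
with the Neumann condition on $\Omega\cap\bm$.
The right side is bounded by a constant multiple of $1+\Vert\nabla\phi\Vert$.
The remaining assertions follow by iterating the local $L^{j}$ regularity theory for the Neumann Laplacian (see Chapter 3 of \cite{We}) and the Sobolev embedding.
\end{proof}

\section{Diameter comparisons}\label{sec:diam}
\subsection{A local estimate}
For $\beta\in\{0,1\}$, let $d_{\beta}$ be the length distance of $e^{2\beta\rho}g$.
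Then $d_{\beta}\geq d_{M}$, so closed $d_{\beta}$-balls are compact.
For $p\in M$, the function $\rho_{p}:=d_{\beta}(p,\cdot)$ is locally Lipschitz, and $\Vert\nabla\rho_{p}\Vert\leq e^{\beta\rho}$ almost everywhere.

\begin{thm}\label{thm:local}
Let $N\in[4,\infty)$, and let $(M,f)$ be $(N,-1,\lambda)$-convex.
Let $D\in(0,\infty)$ and $\lambda$ satisfy $(\ref{eq:gap})$, and let $K$ be as in $(\ref{eq:K})$.
Suppose that $\rho\leq D$ on $\{\rho_{p}\leq 5R\}$, and that $\{\rho_{p}>5R\}$ is non-empty.
Then
\begin{equation*}
R\leq 4\sqrt{C_{2}}\;\frac{1+\beta D}{\sqrt{K}}.
\end{equation*}
\end{thm}
\begin{proof}
We divide $\Omega:=\{\rho_{p}<5R\}$ into
\begin{gather*}
\Omega_{+}:=\{\rho_{p}<2R\},\qquad \Omega_{0}:=\{2R\leq\rho_{p}\leq 3R\},\\
\Omega_{-}:=\{3R<\rho_{p}<5R\}.
\end{gather*}
Define $h_{0}>0$ by $K=4C_{2}h_{0}^{2}$.
Put $\omega:=k-1$ if $\beta=0$, and $\omega:=1$ if $\beta=1$.
Let
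\begin{equation*}
h:=\pm h_{0}e^{\omega\rho}\ \text{ on }\Omega_{\pm},\qquad h:=0\ \text{ on }\Omega_{0},
\end{equation*}
and let $\sigma$ be the characteristic function of $\{\rho_{p}\leq R/2\}$.
Take $\phi$ from Proposition \ref{prop:exist}, and put
\begin{equation*}
P:=e^{-\rho}\Vert\nabla\phi\Vert,\qquad \nu:=e^{2\beta\rho}P\,\mu_{f}.
\end{equation*}
The choice of $\omega$ gives
\begin{equation}\label{eq:hnu}
\vert h\vert\,\Vert\nabla\phi\Vert\,\bar\mu=h_{0}e^{-\beta k\rho}\,\nu\quad\text{on }\Omega_{+}\cup\Omega_{-}.
\end{equation}

First we compare the $\nu$-measures of the three regions.
Consider the total flux
\begin{equation*}
J:=\int_{\Omega_{+}}\left(h\Vert\nabla\phi\Vert+\sigma\right)d\bar\mu>0.
\end{equation*}
In (\ref{eq:weak}), take $\psi=1$ on $\Omega_{+}$, $\psi=3-\rho_{p}/R$ on $\Omega_{0}$, and $\psi=0$ elsewhere.
Then
\begin{equation}\label{eq:middle}
J\leq\frac{1}{R}\int_{\Omega_{0}}e^{\beta\rho}\Vert\nabla\phi\Vert\,d\bar\mu\leq\frac{\nu(\Omega_{0})}{R}.
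\end{equation}
In particular, $\nu(\Omega_{0})>0$.
The integral of $\vert h\vert\Vert\nabla\phi\Vert$ over $\Omega_{+}$ is at most $J$ by definition, and that over $\Omega_{-}$ is at most $J$ by (\ref{eq:balance}).
By (\ref{eq:hnu}) and (\ref{eq:middle}),
\begin{equation}\label{eq:ends}
\nu(\Omega_{+}\cup\Omega_{-})\leq\frac{2e^{\beta kD}}{h_{0}R}\,\nu(\Omega_{0}).
\end{equation}

Next we apply Proposition \ref{prop:key} on $U:=\Omega\setminus\supp\sigma$.
Put $\chi:=(e^{h_{0}R}-1)^{-1}$.
Let $\eta=1$ on $\Omega_{0}$, let $\eta=0$ outside $\{R<\rho_{p}<4R\}$, and on the rest let
\begin{equation*}
\eta:=\chi\left(e^{h_{0}\min\{\rho_{p}-R,\,4R-\rho_{p}\}}-1\right).
\end{equation*}
Then $\Vert\nabla\eta\Vert\leq h_{0}e^{\beta\rho}(\eta+\chi)$ on $\Omega_{+}\cup\Omega_{-}$, and $\nabla\eta=0$ almost everywhere on $\Omega_{0}$.
Since $h^{2}\leq h_{0}^{2}e^{2\rho}$, dividing (\ref{eq:key}) by $C_{2}h_{0}^{2}$ gives
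\begin{equation*}
4\int_{M}\eta^{2}e^{2\rho}P\,d\mu_{f}\leq 3\int_{M}\eta^{2}e^{2\rho}P\,d\mu_{f}+2\chi^{2}\,\nu(\Omega_{+}\cup\Omega_{-}).
\end{equation*}
Hence $\nu(\Omega_{0})\leq 2\chi^{2}\nu(\Omega_{+}\cup\Omega_{-})$.
Combining this with (\ref{eq:ends}), we obtain
\begin{equation*}
h_{0}R\left(e^{h_{0}R}-1\right)^{2}\leq 4e^{\beta kD}.
\end{equation*}
For $l\geq 2$ we have $l(e^{l}-1)^{2}>4e^{l}$.
Therefore $h_{0}R\leq\max\{2,\beta kD\}\leq 2(1+\beta D)$, which is the assertion.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:local} with $D=\dm$.
For every $p\in M$, it shows that
\begin{equation*}
\rho_{p}\leq 20\sqrt{C_{2}}\,(1+\beta D)K^{-1/2}
\end{equation*}
on all of $M$.
The cases $\beta=0$ and $\beta=1$ give (\ref{eq:diam}).
Being complete and bounded, $M$ is compact.

The universal cover of $M$, with the lifts of $g$ and $f$, is complete and $(N,-1,\lambda)$-convex.
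Its distance function from the boundary is the lift of $\rho$, so it has the same inscribed radius.
It is therefore compact, and $\pi_{1}(M)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Put $\kappa':=\min\{\kappa,-\lambda^{2}/4\}$.
Then $(M,f)$ is $(N,\kappa',\lambda)$-convex, and $\kappa'+\lambda^{2}\geq 3(\kappa+\lambda^{2})/4$.
Replacing $\kappa$ by $\kappa'$ and rescaling the metric, we may assume $\kappa=-1$ and $1<\lambda\leq 2$.
By Lemma \ref{lem:Sakurai}, the inscribed radius is finite.
Theorem \ref{thm:main} applies, with $K\geq\lambda-1\geq(\lambda^{2}-1)/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:horo}]
The first assertion is the case $\lambda=1$ of Theorem \ref{thm:main}.
Suppose that $M$ is non-compact.
We apply Theorem \ref{thm:local} with $\beta=0$, with $R/5$ in place of $R$, and with $D:=\max_{B_{R}(p)}\rho$.
This gives $R\leq 20\sqrt{C_{2}}\,e^{(N-1)D/2}$.
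\end{proof}

\section{Examples}\label{sec:examples}
In this section $f=0$, $N=n\geq 4$ and $m=n-1$.
For $\iota\in\{0,1\}$, let $(Z,g_{Z})$ be $\mathbb{R}^{m-1}$ if $\iota=0$, and the unit sphere $\mathbb{S}^{m-1}$ if $\iota=1$.
Given $r_{1}>r_{0}\geq 1$, put
\begin{equation*}
V(r):=\iota+r^{2}-v_{0}\,r^{2-m},\qquad v_{0}:=r_{0}^{m-2}(\iota+r_{0}^{2}),
\end{equation*}
and consider
\begin{equation*}
g:=V^{-1}dr^{2}+V\,d\theta^{2}+r^{2}g_{Z},\qquad r\in[r_{0},r_{1}].
\end{equation*}
When $\theta$ has period $4\pi/V'(r_{0})$, this is a smooth complete metric on the product $M$ of a closed disc and $Z$.
These are the metrics of Horowitz and Myers \cite{HM} for $\iota=0$, and the Riemannian anti-de Sitter Schwarzschild metrics (see \cite{HP}) for $\iota=1$.

The Ricci curvatures in the directions of the disc and of $Z$ are
\begin{equation*}
-\frac{V''}{2}-\frac{(m-1)V'}{2r}\qquad\text{and}\qquad \frac{(m-2)(\iota-V)}{r^{2}}-\frac{V'}{r},
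\end{equation*}
and both are equal to $-m$.
We have $\rho=\int_{r}^{r_{1}}V^{-1/2}$.
The principal curvatures of $\bm$ are $\sqrt{V}/r$ along $Z$, and $V'/(2\sqrt{V})$ along the circle, evaluated at $r_{1}$.
Their difference is governed by
\begin{equation}\label{eq:difference}
\frac{rV'}{2}-V=\frac{m}{2}v_{0}\,r^{2-m}-\iota.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
(1) Let $\iota=0$ and $r_{0}=1$.
Then $M$ is non-compact, and its inscribed radius $D$ satisfies $r_{1}^{m/2}=\cosh(mD/2)$.
By (\ref{eq:difference}), the smallest principal curvature is
\begin{equation*}
\sqrt{1-r_{1}^{-m}}=\tanh\frac{mD}{2}>1-2e^{-mD}.
\end{equation*}
The principal curvature along the circle exceeds this by $m/\sinh(mD)$.
So the mean curvature is $m\coth(mD)>m$.

(2) Let $\iota=1$, and choose $r_{1}$ with $v_{0}r_{1}^{2-m}=2/m$.
By (\ref{eq:difference}), we have $A_{x}=\lambda$, where
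\begin{equation*}
\lambda^{2}=1+\frac{m-2}{m\,r_{1}^{2}}.
\end{equation*}
Let $r_{0}\to\infty$, and write $\asymp$ for equality up to positive factors depending only on $n$.
Then $r_{1}\asymp r_{0}^{m/(m-2)}$.
The bounds $r^{2}(1-(r_{0}/r)^{m})\leq V\leq 1+r^{2}$ give $e^{\rho}\asymp r_{1}/r$.
Hence
\begin{equation*}
e^{-mD}\asymp(r_{0}/r_{1})^{m}\asymp r_{1}^{-2}\asymp\lambda-1\asymp K.
\end{equation*}
Projecting to $Z$, we see that $\diam(M,g)\geq\pi r_{0}$, and $r_{0}\asymp K^{-1/2+1/m}$.
In the same way, $\diam(M,e^{2\rho}g)\geq\pi\min_{M}(e^{\rho}r)$, and this minimum is comparable to $r_{1}\asymp K^{-1/2}$.
\end{proof}

\end{document}
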